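\documentclass{amsart}

\usepackage{amscd,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sm}{\wedge}

\begin{document}

\title{Endomorphisms of the commutative operad in spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
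\maketitle

\tableofcontents

\section*{Introduction}

The product of a nonunital commutative ring can be rescaled: for any
scalar $a$, the rule $(x,y)\mapsto axy$ is again commutative and
associative.  These rescalings are all the endomorphisms of the nonunital
commutative operad in abelian groups.  In this paper we study the
endomorphisms of the corresponding operad $\Com$ in spectra, whose algebras
are the nonunital $E_\infty$-rings.  By Koszul duality they are also the
endomorphisms of the spectral Lie operad.

The problem has a concrete form.  An endomorphism of $\Com$ is a nonunital
$E_\infty$-multiplication on the sphere spectrum $S$, so we are asking for
the augmented $E_\infty$-rings with underlying spectrum $S\vee S$.  This is
the smallest case, apart from the \'etale ones, of the problem of finding
the $E_\infty$-structures on a Moore spectrum.  Carmeli, Nikolaus and
Yuan~\cite{CNY} show that such a structure puts a lift of Frobenius on each
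$p$-completion of $\pi_0$, and they ask which rings with Frobenius lifts
arise and how much of the topology the lifts remember.  They compute the
maps between spherical group rings.  Szafarczyk~\cite{Sz} uses the
Frobenius lifts to show that many orders do not arise.  Both papers report
an unpublished theorem of Krause, that on a torsion-free ring the Frobenius
lifts classify $H_\infty$-structures.  That theorem does not decide whether
an $E_\infty$-structure exists or is unique.

Fix a prime $p$.  A multiplication on the $p$-complete sphere has two
numerical invariants, the degree $a$ of the product and the degree $c$ of
the Frobenius.  We prove that for odd $p$ they are complete invariants, and
that the monoid of homotopy classes of endomorphisms is
\[
M_p=\{(a,1): a\in\Z_p^\times\}\cup\{(a,0): a\in p\Z_p\}
\cup\{(0,c): c\in p\Z_p\}.
\]
It follows that, once $2$ is inverted, each nonzero rescaling comes from
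exactly one endomorphism of $\Com$, while the zero rescaling comes from an
uncountable family indexed by $\prod_{p>2}p\Z_p$.  Thus $\Com$ has many
endomorphisms that are invisible in homology.  At odd primes we also
express all homotopy groups of the zero component in terms of symmetric
powers of $S$, and we classify the $E_\infty$-rings that are free of rank
two.

The answer becomes simpler if the target is suspended.  Let $\Com[m]$ be
the operadic suspension whose $n$th term is a sphere of dimension $m(n-1)$.
There are suspension maps $\Com[m]\to\Com[m+1]$; see Heuts and
Land~\cite{HL}.  We show that for $m\ge2$ the homotopy classes of maps
$\Com\to\Com[m]$ are in bijection with the profinite integers, and that
\[
\colim_m\Map(\Com,\Com[m])\simeq\Omega^\infty\widehat S,
\]
where $\widehat S$ is the profinite completion of $S$.  This holds with no
primes inverted, and it determines the whole space of stable endomorphisms.
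Algebras with invertible Frobenius are closely tied to cochains on spaces,
by work of Mandell~\cite{Mandell} and Yuan~\cite{Yuan}.  Our result shows
that in the stable range the Frobenius can be prescribed freely, invertible
or not, and that it determines the multiplication.

We build maps out of $\Com$ one arity at a time, as in Robinson's
obstruction theory~\cite{Robinson}.  The obstruction groups are equivariant
stable cohomotopy groups of partition complexes, and the Segal conjecture
shows that almost all of them vanish.  For the suspensions we use the fixed
points of $p$-groups on partition complexes, which were found by Arone,
Dwyer and Lesh~\cite{ADL} and by Arone and Brantner~\cite{AB}.  For $\Com$
itself we use the relation between partition complexes and symmetric powers
discovered by Arone and Dwyer~\cite{AD}, together with the splitting of
Mitchell and Priddy~\cite{MP}.  The Segal conjecture was applied to the
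Mitchell--Priddy summands by Nishida~\cite{Nishida}, and by
Fung~\cite{Fung} in his study of strict units.

Our unstable result is incomplete at the prime $2$.  We prove that every
element of $M_2$ is realized, by at most sixteen homotopy classes, and that
$(0,0)$ is realized by more than one.  So the odd-primary theorem is false
at $2$, but we do not determine the exact number of classes when $a$ is
even.

{\em Organization.}
Section~\ref{sec-mult} defines the invariants and states the main theorems.
Section~\ref{sec-tower} constructs the arity tower, and
Section~\ref{sec-layers} computes its layers.  We treat the suspensions in
Section~\ref{sec-susp}.  They come first because they supply the new
endomorphisms, which are then classified in Section~\ref{sec-end}.

{\em Notation.}
We work in $\infty$-categories, and ``commutative'' means $E_\infty$.  We
write $\Map$ for mapping spaces, $F$ for mapping spectra, and $X^\vee$ for
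the Spanier--Whitehead dual of a finite complex.  The $p$-complete sphere
is $S_p$, and $\widehat S=\prod_pS_p$.  A spectrum is \emph{$k$-connective}
if $\pi_i=0$ for $i<k$.  For $k\ge0$, a space is $k$-connective if it is
nonempty and $\pi_i$ is trivial for $i<k$.  Maps with $k$-connective fibers
are closed under products, composites and limits of towers.  The reduced
permutation representation of $\Sigma_n$, of dimension $n-1$, is $\rho_n$.

\section{Commutative multiplications on spheres}\label{sec-mult}

We introduce the spaces to be computed in Section~\ref{sub-operads} and
their invariants in Section~\ref{sub-frob}.  The results are stated in
Section~\ref{sub-main}.

\subsection{Operads and algebras}\label{sub-operads}

An \emph{operad} is a monoid for the composition product on symmetric
sequences $P(1),P(2),\dots$ of spectra.  It is \emph{reduced} if the unit
$S\to P(1)$ is an equivalence.  The operad $\Com$ has $\Com(n)=S$ with
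trivial action.  Let $R$ be a commutative ring spectrum.  An $R$-module $X$
has an endomorphism operad $\End_R(X)$, with $n$th term
$F_R(X^{\sm_R n},X)$, and $\Map(P,\End_R(X))$ is the space of $R$-linear
$P$-algebra structures on $X$; see~\cite{Rezk,Haugseng}.

\begin{definition}
Let $\Com[m]=\End_S(S^{-m})$, so that $\Com[m](n)=S^{m\rho_n}$ and
$\Com[0]=\Com$.  Put
\[
\cE_m(R)=\Map(\Com,R\sm\Com[m]).
\]
\end{definition}

Thus $\cE_m(R)$ is the space of nonunital commutative $R$-algebra
structures on $\Sigma^{-m}R$, and $\cE_0(R)$ is the monoid of $R$-linear
endomorphisms of $R\sm\Com$.  The functor $\cE_m$ preserves limits, since
limits of operads are formed termwise.  The trivial multiplication is a
basepoint, denoted $0$.

For $f\in\cE_0(R)$, let $a(f)\in\pi_0R$ be the underlying degree of $f(2)$.
The generator $x$ of the corresponding algebra satisfies $x^2=ax$, and
$f(n)$ has underlying degree $a^{n-1}$.  So $f$ is an automorphism exactly
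when $a$ is a unit.  This part of $\cE_0(R)$ is easy to describe.

\begin{lemma}\label{lem-aut}
The subspace of $\cE_0(R)$ on which $a$ is a unit is equivalent to
$\GL_1(R)$, and $a$ distinguishes its components.
\end{lemma}

\begin{proof}
If $a$ is a unit then $a^{-1}x$ is a unit up to homotopy.  Nonunital
commutative algebras with such a unit form the same $\infty$-groupoid as
unital ones~\cite[Section 5.4.4]{HA}.  Here the unit map from $R$ is an
equivalence, so the unital algebra is initial.  The only remaining datum is
the identification of its underlying module with $R$, which sends the unit
to $a^{-1}$.
\end{proof}

\subsection{The Frobenius degree}\label{sub-frob}

By the theorem of Lin and Gunawardena, which is the Segal conjecture for
$C_p$, the canonical map $X\to X^{tC_p}$ is an equivalence for every finite
$S_p$-module $X$.  So is the Tate diagonal $X\to(X^{\sm p})^{tC_p}$, since
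both sides are exact in $X$.  Here and below, smash products of
$S_p$-modules are taken over $S_p$.

Let $I$ be a nonunital commutative $S_p$-algebra that is finite as a
module.  Its \emph{Frobenius}~\cite[Section IV.1]{NS} is the composite
\[
\varphi_I\colon I\to(I^{\sm p})^{tC_p}\xrightarrow{\mu_p}I^{tC_p}\simeq I,
\]
where $\mu_p$ is the $p$-fold product.  It is natural in $I$, and on a
unital algebra such as $S_p\vee I$ it is a map of commutative algebras.
The smash product of two nonunital algebras is again one, and
$\varphi_{I\sm J}\simeq\varphi_I\sm\varphi_J$ naturally, because the Tate
diagonal and the canonical map are lax symmetric monoidal.

Taking $I=\Sigma^{-m}S_p$ gives a map
\[
c\colon\cE_m(S_p)\to\Map(I,I)=\Omega^\infty S_p,
\]
whose value on components we call the \emph{Frobenius degree}.  It is the
image of $\mu_p$ under
\[
F(I^{\sm p},I)^{h\Sigma_p}\to F(I^{\sm p},I)^{tC_p}\to
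F\bigl((I^{\sm p})^{tC_p},I^{tC_p}\bigr)\simeq S_p .
\]
The second map is an equivalence.  Indeed, $I^{\sm p}$ is built from
finitely many trivial and free $C_p$-cells, and the corresponding map is an
equivalence for each cell.

\begin{definition}
Let $M_p$ be the multiplicative monoid of pairs $(a,c)\in\Z_p^2$ with
$c\equiv a^{p-1}\pmod p$ and $ac(c-1)=0$.
\end{definition}

This is the monoid displayed in the introduction.

\begin{lemma}\label{lem-invariants}
The invariants $(a,c)$ define a homomorphism $\pi_0\cE_0(S_p)\to M_p$.
\end{lemma}

\begin{proof}
Under composition of endomorphisms, the classes $f(n)\in\pi_0
S_p^{h\Sigma_n}$ multiply.  Since $a$ and $c$ are the images of $f(2)$ and
$f(p)$ under ring homomorphisms, they multiply as well.  The ring
$\pi_0S_p^{hC_p}$ is the $p$-completed Burnside ring of $C_p$, and $f(p)$
restricts to an element $c+t[C_p]$.  Its underlying degree is
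$a^{p-1}=c+pt$.  Finally, applying the ring homomorphism $\varphi$ to
$x^2=ax$ gives $c^2a=ac$.
\end{proof}

\begin{example}\label{ex-cochains}
The reduced cochain algebra $F(S^1,S)$ is a point of $\cE_1(S)$.  The
Frobenius of $S_p$ is the identity, so by naturality the same is true of
any finite limit of copies of $S_p$.  Hence this point has $c=1$ at every
prime.  Smashing with it defines the \emph{suspension map}
$\sigma\colon\cE_m(S)\to\cE_{m+1}(S)$, and $c\sigma\simeq c$.
\end{example}

\begin{example}\label{ex-circle}
Let $\T$ be the circle group, and let $C$ be the augmentation ideal of
$S_p[\T]$.  Its underlying module is $\Sigma S_p$.  The Tate diagonal of a
suspension spectrum is induced by the diagonal of the space, and the
composite $\T\to\T^p\to\T$ is the $p$th power map with trivial
$C_p$-actions.  So $C$ has Frobenius degree $p$.
\end{example}

\begin{example}\label{ex-cyclic}
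The group $\F_p^\times$ acts on the augmentation ideal of $S_p[C_p]$.  Let
$J$ be the algebra of homotopy fixed points.  The order of the group is
prime to $p$, so $J$ is free of rank one, on the class
$x=p-\sum_{g\in C_p}g$.  Since $x^2=px$, it has $a=p$.
\end{example}

\subsection{The main theorems}\label{sub-main}

\begin{theorem}\label{thm-p}
The homomorphism $(a,c)\colon\pi_0\cE_0(S_p)\to M_p$ is surjective for
every prime $p$.
\begin{enumerate}
\item If $p$ is odd, it is an isomorphism.
\item If $p=2$, each fiber has at most $16$ elements.  The fiber has one
element if $a$ is odd, and at least two if $(a,c)=(0,0)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-integral}
Let $M$ be the monoid of tuples $(a,c_2,c_3,c_5,\dots)$ with $a\in\Z$ and
$(a,c_p)\in M_p$ for all $p$.  Define $M'$ in the same way, using
$\Z[1/2]$ and the odd primes.
\begin{enumerate}
\item There is an isomorphism $\pi_0\cE_0(S[1/2])\cong M'$.
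\item The homomorphism $\pi_0\cE_0(S)\to M$ is surjective.  Its fiber over
a tuple is in bijection with the fiber of $\pi_0\cE_0(S_2)\to M_2$ over
$(a,c_2)$.
\end{enumerate}
\end{theorem}

Let $\SP^n$ be the $n$th symmetric power of the sphere spectrum, with
$\SP^0=0$.  Let $L(k)$ be the $p$-completion of
$\Sigma^{-k}\SP^{p^k}/\SP^{p^k-1}$.  Then $L(0)=S_p$, and $L(1)$ is the
$p$-completion of $\Sigma^\infty B\Sigma_p$.  We put $L(-1)=0$.

\begin{theorem}\label{thm-higher}
Let $p$ be odd.  Every component of $\cE_0(S_p)$ has $\pi_i=0$ for
$0<i<2p-5$.  For all $i\ge1$,
\[
\pi_i(\cE_0(S_p),0)\cong\bigoplus_{k\ge1}\pi_{i+k-1}L(k)\oplus
\bigoplus_{k\ge0}\bigl((\pi_{i+k}L(k))^{2}\oplus\pi_{i+k+1}L(k)\bigr).
\]
In particular $\pi_{2p-5}(\cE_0(S_p),0)\cong\Z/p$.
\end{theorem}

\begin{theorem}\label{thm-stable}
For $m\ge1$, the map $c\colon\cE_m(S)\to\Omega^\infty\widehat S$ has
$(m-1)$-connective fibers.  So $\pi_0\cE_m(S)\cong\widehat\Z$ for $m\ge2$,
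and $c$ induces an equivalence
\[
\colim_m\cE_m(S)\simeq\Omega^\infty\widehat S,
\]
where the colimit is taken along the suspension maps.
\end{theorem}

\section{The arity tower}\label{sec-tower}

In Section~\ref{sub-cells} we give $\Com$ a cell structure, which expresses
$\cE_m(R)$ as the limit of a tower.  Section~\ref{sub-first} draws two
consequences that do not need the Segal conjecture.

\subsection{Cells for the commutative operad}\label{sub-cells}

For a finite lattice $P$, let $K(P)$ be the quotient of its nerve by the
subcomplex of chains that omit the least element $\hat0$ or the greatest
element $\hat1$.  Let $P_n$ be the lattice of partitions of
$\{1,\dots,n\}$, with the discrete partition as $\hat0$, and put
$K_n=K(P_n)$.  This is a finite $\Sigma_n$-complex, and nonequivariantly a
wedge of $(n-1)$-spheres.  Its top cohomology is the Lie representation
twisted by the sign.  We have $K_1=S^0$ and $K_2=S^1$.

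The bar construction $BP$ of a reduced operad is the realization of the
simplicial symmetric sequence $[s]\mapsto P^{\circ s}$.  We use the
following facts from~\cite{Ching05,Ching12}.  The term $BP(n)$ depends only
on the arities at most $n$.  In arities at least $2$, the sequence $BP$ is
the suspension of the derived indecomposables of $P$.  So in those arities
$B$ preserves colimits and takes the free operad $\mathrm{Fr}(G)$ to
$\Sigma G$.  Finally, $B\Com(n)\simeq\Sigma^\infty K_n$.

\begin{construction}\label{con-cells}
Let $\Com^{(1)}=\mathbf 1$ be the initial operad.  Given
$\Com^{(n-1)}\to\Com$, put $T_n=\Com^{(n-1)}(n)$, and let $G_n$ be the
fiber of $T_n\to\Com(n)=S$, placed in arity $n$.  Define $\Com^{(n)}$ to be
the pushout of
\[
\mathbf 1\leftarrow\mathrm{Fr}(G_n)\to\Com^{(n-1)}.
\]
The nullhomotopy of $G_n\to S$ gives a map $\Com^{(n)}\to\Com$.
\end{construction}

A composite of a new generator with an operation of arity at least $2$ has
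arity greater than $n$.  So the pushout changes nothing below arity $n$,
and it replaces $T_n$ by $T_n/G_n=S$.  Hence $\Com^{(n)}\to\Com$ is an
equivalence through arity $n$, and $\Com$ is the colimit of the
$\Com^{(n)}$.  Applying $B$, we see that $B\Com^{(n)}$ vanishes above arity
$n$, and that $\Sigma^2G_n\simeq\Sigma^\infty K_n$.

Fix $m$ and $R$, and abbreviate $O=R\sm\Com[m]$.  Put
\[
\cE^{(n)}=\Map(\Com^{(n)},O),\qquad Z_n=K_n^\vee\sm S^{m\rho_n},\qquad
\cL_n=\Sigma(Z_n\sm R)^{h\Sigma_n}.
\]

\begin{proposition}\label{prop-tower}
We have $\cE_m(R)=\lim_n\cE^{(n)}$, with $\cE^{(1)}$ contractible.  For
$n\ge2$ there is a pullback square
\[
\begin{CD}
\cE^{(n)} @>\mu_n>> \Omega^\infty O(n)^{h\Sigma_n}\\
@VVV @VVV\\
\cE^{(n-1)} @>>> \Omega^\infty F(T_n,O(n))^{h\Sigma_n},
\end{CD}
\]
and the map of spectra on the right has fiber $\cL_n$.  In particular there
is a fiber sequence
$\cE^{(n)}\to\cE^{(n-1)}\to\Omega^\infty\Sigma\cL_n$.
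\end{proposition}

\begin{proof}
An extension of $f\colon\Com^{(n-1)}\to O$ to $\Com^{(n)}$ is an
equivariant nullhomotopy of $G_n\to T_n\to O(n)$.  This is the same as an
extension of $f(n)$ along $T_n\to S$.  The cofiber of $T_n\to S$ is
$\Sigma G_n\simeq\Sigma^{-1}\Sigma^\infty K_n$, which identifies the fiber.
\end{proof}

So $\pi_0\cL_n$ acts on $\pi_0\cE^{(n)}$, and the orbits are the nonempty
fibers of the map to $\pi_0\cE^{(n-1)}$.  If $\cL_n$ is $k$-connective with
$k\ge0$, then so are the fibers of $\cE^{(n)}\to\cE^{(n-1)}$.

\subsection{First consequences}\label{sub-first}

Put $E_n=(Z_n)_{h\Sigma_n}$.  This spectrum has finite type and is
$(m-1)(n-1)$-connective, and $E_1=S$.  Up to a shift, its rational homology
is the weight $n$ part of a free graded Lie algebra on one generator.
Therefore $E_n$ has finite homotopy groups for $n\ge3$.

\begin{lemma}\label{lem-rational}
Let $R$ be a discrete $\Q$-algebra and $m\ge0$.  Then $\cE_m(R)$ is
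contractible if $m$ is odd, and is naturally $K(R,m)$ if $m$ is even.  For
$m=0$ the equivalence is given by $a$.
\end{lemma}

\begin{proof}
Rationally, homotopy fixed points and orbits agree, so $\cL_n=0$ for
$n\ge3$.  Hence $\cE_m(R)\simeq\cE^{(2)}=\Omega^\infty(R\sm
S^{m\rho_2})^{h\Sigma_2}$.
\end{proof}

\begin{lemma}\label{lem-loops}
At the basepoint $0$ there are equivalences of spaces
\[
\Omega\cE^{(n)}\simeq\prod_{r=2}^n\Omega^{\infty+1}\cL_r,
\]
under which the maps of the tower are the projections.
\end{lemma}

\begin{proof}
Let $P$ be a reduced operad, and give $X=\Sigma^{-m}R$ the trivial
$P$-algebra structure.  The loop space of $\Map(P,O)$ at $0$ is the space
of algebra maps $X\to X$ lying over the identity of the module $X$.  The
trivial algebra functor is right adjoint to derived indecomposables, and
the derived indecomposables of $X$ are
$\bigvee_r(BP(r)\sm X^{\sm_Rr})_{h\Sigma_r}$.  So the space of all algebra
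maps is $\prod_r\Omega^\infty F(BP(r),O(r))^{h\Sigma_r}$, naturally in $P$.
The factor $r=1$ records the underlying map.  Now take $P=\Com^{(n)}$.
\end{proof}

\section{The layers of the tower}\label{sec-layers}

Throughout this section $R=S_p$.  In Section~\ref{sub-fixed} we express
$\cL_n$ in terms of homotopy orbits, which gives good estimates when $m$ is
positive.  For $m=0$ we need the sharper computation of
Section~\ref{sub-sym}.

Both use the Steinberg module $\St_k$ of $\GL_k(\F_p)$ over $\Z_p$.  It is
the only nonzero reduced homology group of $K(P)$, where $P$ is the lattice
of subspaces of $\F_p^k$, and it lies in degree $k$.  It is projective and
self-dual.  Its reduction mod $p$ is irreducible of dimension
$p^{k(k-1)/2}$, so its coinvariants vanish for $k\ge2$; for $k\le1$ it is
the trivial module.  Its coinvariants under the unipotent radical of the
stabilizer of an $r$-dimensional subspace are $\St_r\otimes\St_{k-r}$.
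See~\cite{Humphreys}.

\subsection{Fixed points on partition complexes}\label{sub-fixed}

\begin{proposition}\label{prop-tate}
For $m\ge0$ and $n\ge2$ there is a cofiber sequence
\[
\Sigma E_n\sm S_p\to\cL_n\to E_{n/p}\sm S_p,
\]
in which the first map is the norm.  The last term is zero if $p$ does not
divide $n$.
\end{proposition}

We recall two theorems for the proof.  The first is Carlsson's
theorem~\cite{Carlsson}, that $Z^G\to Z^{hG}$ is a $p$-adic equivalence
when $G$ is a finite $p$-group and $Z$ is a finite genuine $G$-spectrum.
By isotropy separation and transfer to a Sylow subgroup it has the
following standard consequence for any finite group $G$.  The spectrum
$(Z\sm S_p)^{hG}$ has a finite filtration with quotients
\[
(\Phi^HZ)_{hW_GH}\sm S_p,
\]
one for each conjugacy class of $p$-subgroups $H$, where $W_GH=N_GH/H$.
The first stage belongs to $H=1$ and is included by the norm.

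The second is the complementation formula of Bj\"orner and
Walker~\cite{BW}.  Let $\theta\ne\hat0,\hat1$ be an element of a finite
lattice $P$, and suppose that no two complements of $\theta$ are
comparable.  Then collapsing the chains that contain no complement gives an
equivalence
\[
K(P)\to\bigvee_{\pi}K([\hat0,\pi])\sm K([\pi,\hat1]),
\]
where $\pi$ runs over the complements.  This map is equivariant for the
automorphisms of $P$ that fix $\theta$.  The way we apply it to
$K(P_n^H)$ is due to Arone and Brantner~\cite{AB}; see also~\cite{ADL}.

\begin{proof}[Proof of Proposition~\ref{prop-tate}]
Regard $Z_n$ as a finite genuine $\Sigma_n$-spectrum.  Let $H$ be a
nontrivial $p$-subgroup with $r$ orbits, so that
\[
\Phi^HZ_n=K(P_n^H)^\vee\sm S^{m\rho_r}.
\]
We determine when $H$ contributes to the filtration.

Suppose $r>1$, and let $\theta\in P_n^H$ be the partition into orbits.  It
is fixed by the normalizer of $H$.  An invariant partition $\pi$ is a
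complement of $\theta$ exactly when $H$ permutes its blocks transitively
and each block meets each orbit once.  All blocks then have $r$ elements,
so no two complements are comparable.  If there is no complement, $H$
contributes nothing.  Otherwise a complement $\pi$ identifies
$\{1,\dots,n\}$ with $\{1,\dots,d\}\times\{1,\dots,r\}$, where $H$ acts
faithfully and transitively on the first factor and trivially on the
second.  Any two complements differ by an element of the centralizer of
$H$.  The stabilizer of $\pi$ in $W_{\Sigma_n}H$ is
$W_{\Sigma_d}H\times\Sigma_r$, and the intervals below and above $\pi$ are
$P_r$ and $P_d^H$.  So the contribution of $H$ is
\[
\bigl(K(P_d^H)^\vee\bigr)_{hW_{\Sigma_d}H}\sm E_r\sm S_p.
\]
This formula also holds for $r=1$, with $d=n$.

The lattice $P_d^H$ is the lattice of subgroups between a point stabilizer
$H_0$ and $H$.  Let $H_1$ be the product of $H_0$ with the Frattini
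subgroup.  Then $H_1\ne H$, and no proper subgroup containing $H_0$
generates $H$ together with $H_1$.  If $H_1\ne H_0$, it follows that $H_1$
has no complement, so $K(P_d^H)$ is contractible.  If $H_1=H_0$, then $H_0$
is normal, hence trivial, and $H\cong\F_p^k$ acts regularly.  In this case
$W_{\Sigma_d}H=\GL_k(\F_p)$, and the homology of $K(P_d^H)^\vee$ with
coefficients in $\Z_p$ is $\St_k$ in degree $-k$.  The homotopy orbits
therefore vanish $p$-adically for $k\ge2$, and are $\Sigma^{-1}S_p$ for
$k=1$.

So the only nontrivial subgroups that contribute are those of order $p$
that act freely.  They exist only when $p$ divides $n$, and then they form
one conjugacy class and contribute $\Sigma^{-1}E_{n/p}\sm S_p$.  Suspending
once gives the proposition.
\end{proof}

In arity $p$ the last term of the sequence is $S_p$.  We show that it
measures the Frobenius degree.  Let $\gamma$ be the composite
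\[
\cL_p\to O(p)^{h\Sigma_p}\to O(p)^{tC_p}\simeq S_p.
\]
By Proposition~\ref{prop-tower} and Section~\ref{sub-frob}, the map $c$ is
defined on $\cE^{(p)}$, and the action of $t\in\pi_0\cL_p$ adds $\gamma(t)$
to it.

\begin{lemma}\label{lem-gamma}
The fiber of $\gamma$ is $\Sigma E_p\sm S_p$.
\end{lemma}

\begin{proof}
Filter $B\Com^{(p-1)}(p)$ by skeleta.  The $s$th quotient is a wedge
indexed by the strict chains of length $s$ from $\hat0$ to $\hat1$ in
$P_p$, so the filtration is finite.  The quotient for $s=1$ is $\Sigma
T_p$.  For $s\ge2$ the group $C_p$ permutes the chains freely, since it
fixes no partitions other than $\hat0$ and $\hat1$.  But
$B\Com^{(p-1)}(p)=0$.  Hence $T_p$ is built from finitely many induced
$C_p$-spectra, and $F(T_p,O(p))^{tC_p}=0$.

Write $Y=\Sigma Z_p\sm S_p$, which is the fiber of $O(p)\to F(T_p,O(p))$.
We conclude that $Y^{tC_p}\simeq O(p)^{tC_p}\simeq S_p$, and that $\gamma$
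is the composite $Y^{h\Sigma_p}\to Y^{t\Sigma_p}\to Y^{tC_p}$.  The second
map is split injective by the transfer, and its source is $S_p$ by
Proposition~\ref{prop-tate}.  So it is an equivalence, and the fiber of
$\gamma$ is $Y_{h\Sigma_p}$.
\end{proof}

\subsection{Symmetric powers}\label{sub-sym}

Now let $m=0$, and write $DX=F(X,S_p)$.  Then
$\cL_n=\Sigma D((K_n)_{h\Sigma_n})$.  By Nakaoka's
computation~\cite{Nakaoka}, the spectrum $\SP^n/\SP^{n-1}$ is $p$-adically
trivial unless $n$ is a power of $p$, and $L(k)$ has finite type and is
$(2p^k-2-k)$-connective.

\begin{proposition}\label{prop-layers}
Let $m=0$ and $n\ge2$.  Then $\cL_n=0$ unless $n=p^k$ or $n=2p^k$.
\begin{enumerate}
\item If $p$ is odd, then $\cL_{p^k}\simeq\Sigma^{1-k}DL(k)$ and
$\cL_{2p^k}\simeq\Sigma^{-k}DL(k)$.
\item If $p=2$, there is a fiber sequence
$\Sigma^{1-k}DL(k-1)\to\cL_{2^k}\to\Sigma^{1-k}DL(k)$.
\item For all $p$ and all $k\ge0$, we have
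$\pi_*DL(k)\cong\pi_*L(k)\oplus\pi_*L(k-1)$.
\end{enumerate}
\end{proposition}

Everything except (3) follows by dualizing the next lemma.  Closely related
statements are in~\cite{AD} and~\cite{AB}.

\begin{lemma}\label{lem-sym}
There is a cofiber sequence
\[
\SP^{n/2}/\SP^{n/2-1}\to\SP^n/\SP^{n-1}\to\Sigma^\infty(K_n)_{h\Sigma_n},
\]
where the first term is zero if $n$ is odd.
\end{lemma}

\begin{proof}
We use augmented commutative $S$-algebras with a weight grading.  The
functor $Q$ of derived indecomposables preserves colimits.  By~\cite{BM},
$QA$ is the colimit over $j$ of the $j$-fold desuspension of the
augmentation ideal of $S^j\odot A$, where $\odot$ is the tensor with
pointed spaces.

Let $S[x]$ be the monoid algebra of $\mathbb N$, with $x$ in weight $1$ and
augmented by $x\mapsto0$.  For a finite pointed set $U$, the algebra
$U\odot S[x]$ is the monoid algebra with one generator for each element
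other than the basepoint.  Its part of weight $n$ is
$\Sigma^\infty(U^{\sm n}/\Sigma_n)$, naturally in $U$.  By realization the
same holds for $U=S^j$.  So $Q(S[x])$ is $\SP^n/\SP^{n-1}$ in weight $n$.

Give $y$ weight $2$, and map $S[y]$ to $S[x]$ by $y\mapsto x^2$.  The
augmentation ideal of the pushout $A=S[x]\sm_{S[y]}S$ is a single sphere in
weight $1$.  It is a trivial algebra for reasons of weight.  So the part of
$QA$ of weight $n$ is $B\Com(n)_{h\Sigma_n}$.  The lemma is the part of
weight $n$ of the cofiber sequence $Q(S[y])\to Q(S[x])\to QA$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-layers}(3)]
Let $V=\F_p^k$, and let $N_k=\pi_*(BV_+\sm S_p)$.  Let $M(k)$ be the
Steinberg summand of $BV_+\sm S_p$, so that
$\pi_*M(k)=(\St_k\otimes N_k)_{\GL(V)}$.  Mitchell and Priddy~\cite{MP}
prove that $M(k)\simeq L(k)\vee L(k-1)$.

The Segal conjecture and the tom Dieck splitting give an isomorphism
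\[
\pi_*D(BV_+)\cong\bigoplus_{W\subseteq V}\pi_*(B(V/W)_+\sm S_p),
\]
natural for automorphisms of $V$.  The sum over the subspaces of dimension
$r$ is induced from the stabilizer of one of them, which acts through
$\GL(V/W)$.  Since $\St_k$ is self-dual, we get
\begin{align*}
\pi_*DM(k)&\cong(\St_k\otimes\pi_*D(BV_+))_{\GL(V)}\\
&\cong\bigoplus_{r=0}^k(\St_r)_{\GL_r(\F_p)}\otimes
(\St_{k-r}\otimes N_{k-r})_{\GL_{k-r}(\F_p)}.
\end{align*}
Only $r=0$ and $r=1$ contribute.  So for $k\ge1$,
\[
\pi_*DL(k)\oplus\pi_*DL(k-1)\cong
\pi_*L(k)\oplus(\pi_*L(k-1))^2\oplus\pi_*L(k-2).
\]
The claim is clear for $k=0$.  It follows for all $k$ by induction, since
finitely generated $\Z_p$-modules can be cancelled from direct sums.
\end{proof}

We record what this says in low degrees.

\begin{corollary}\label{cor-low}
Let $m=0$.  The connectivity of $\cL_n$ tends to infinity with $n$.
\begin{enumerate}
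\item Let $p$ be odd.  Then $\pi_0\cL_p\cong\Z_p$ and $\pi_0\cL_{2p}=0$,
and $\cL_n$ is $(2p-5)$-connective for $n>2p$.  For every $n$ we have
$\pi_i\cL_n=0$ when $0<i<2p-5$.
\item Let $p=2$.  Then $\pi_0\cL_4$ has order at most $8$, and
$\pi_0\cL_8\cong\Z/2$.  For $n>8$ the spectrum $\cL_n$ is $1$-connective.
\end{enumerate}
\end{corollary}

\begin{proof}
For $k\ge1$, the spectrum $DL(k)$ is as highly connected as $L(k-1)$, so it
is $(2p^{k-1}-1-k)$-connective.  This gives all the connectivity
statements.

For odd $p$, the remaining layers $\cL_2$, $\cL_p$ and $\cL_{2p}$ have the
homotopy groups of $S_p$, of $L(1)\vee S_p$, and of
$\Sigma^{-1}(L(1)\vee S_p)$.  Both $L(1)$ and $S_p$ have $\pi_i=0$ for
$0<i<2p-3$, and (1) follows.

For $p=2$ we have $\pi_1L(1)\cong\pi_2L(1)\cong\Z/2$, and $L(2)$ is
$4$-connective.  So $\pi_1DL(1)$ has order $4$ and $\pi_1DL(2)$ has order
$2$, which bounds $\pi_0\cL_4$.  Since $\Sigma^{-2}DL(3)$ is
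$2$-connective, $\pi_0\cL_8\cong\pi_2DL(2)\cong\Z/2$.
\end{proof}

\section{Maps to the suspensions}\label{sec-susp}

We prove Theorem~\ref{thm-stable}, first at one prime and then integrally.

\subsection{The $p$-complete case}

\begin{proposition}\label{prop-susp}
For $m\ge1$, the map $c\colon\cE_m(S_p)\to\Omega^\infty S_p$ has
$(m-1)$-connective fibers.  In particular, every $p$-adic integer is the
Frobenius degree of a multiplication on $\Sigma^{-1}S_p$.
\end{proposition}

\begin{proof}
For $r\ge2$ the spectrum $E_r$ is $(m-1)$-connective.  By
Proposition~\ref{prop-tate}, so is $\cL_n$ for every $n\ne p$.  Factor $c$
as
\[
\cE_m(S_p)\to\cE^{(p)}\to\cE^{(p-1)}\times\Omega^\infty S_p\to
\Omega^\infty S_p.
\]
The first and last maps involve only the layers with $n\ne p$, so they have
$(m-1)$-connective fibers.  By Proposition~\ref{prop-tower}, the middle map
is pulled back from $\Omega^\infty$ of the map of spectra
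\[
O(p)^{h\Sigma_p}\to F(T_p,O(p))^{h\Sigma_p}\times S_p .
\]
The fiber of this map is the fiber of $\gamma$, which is $m$-connective by
Lemma~\ref{lem-gamma}.
\end{proof}

\subsection{The arithmetic square}\label{sub-arith}

The rationalization $\widehat S_\Q$ is the discrete ring
$\widehat\Z\otimes\Q$, since the positive stable stems are finite.  As
$\cE_m$ preserves limits, there is a pullback square
\[
\begin{CD}
\cE_m(S) @>>> \prod_p\cE_m(S_p)\\
@VVV @VVV\\
\cE_m(\Q) @>>> \cE_m(\widehat\Z\otimes\Q).
\end{CD}
\]
There is a similar square for $S[1/2]$, using only the odd primes.

\begin{proof}[Proof of Theorem~\ref{thm-stable}]
By Lemma~\ref{lem-rational}, the fibers of the bottom map are contractible
or are Eilenberg--Mac\,Lane spaces in degree $m-1$.  So the top map has
$(m-1)$-connective fibers.  Composing with the maps of
Proposition~\ref{prop-susp} gives the first assertion.  The homotopies
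$c\sigma\simeq c$ of Example~\ref{ex-cochains} define a map from the
colimit to $\Omega^\infty\widehat S$.  It is an equivalence because the
connectivity of the fibers tends to infinity.
\end{proof}

\section{Endomorphisms}\label{sec-end}

In this section $m=0$.  We realize the elements of $M_p$ in
Section~\ref{sub-exist} and complete the proofs of the main theorems in
Section~\ref{sub-class}.  Section~\ref{sub-cons} gives two consequences.

\subsection{Existence}\label{sub-exist}

The group $\pi_{-1}\cL_{2p}$ is not zero, so the tower has obstructions.
We do not need to evaluate them, because enough multiplications can be
obtained as smash products.

\begin{proposition}\label{prop-exist}
For every prime $p$, the map $\pi_0\cE_0(S_p)\to M_p$ is surjective.
\end{proposition}

\begin{proof}
Suppose $a\ne0$, and write $a=up^k$ with $u$ a unit.  Let $J$ be the
algebra of Example~\ref{ex-cyclic}.  Then $J^{\sm k}$ has a generator $x$
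with $x^2=p^kx$, where $J^{\sm0}=S_p$.  Using the generator $ux$ instead
gives a point with invariant $a$.  When $a\ne0$ there is only one $c$ with
$(a,c)\in M_p$, so that pair is realized.

The remaining pairs are $(0,pu)$ with $u\in\Z_p$.  By
Proposition~\ref{prop-susp} there is an algebra $I$ with underlying module
$\Sigma^{-1}S_p$ and Frobenius degree $u$.  Its binary product is null as a
map of spectra, because $\pi_{-1}S_p=0$.  Let $C$ be the algebra of
Example~\ref{ex-circle}.  Then $I\sm C$ has underlying module $S_p$, its
binary product is null, and its Frobenius degree is $pu$.
\end{proof}

\subsection{Classification}\label{sub-class}

\begin{proof}[Proof of Theorem~\ref{thm-p}]
Surjectivity is Proposition~\ref{prop-exist}.

Let $p$ be odd.  The layers with $n>2p$ are $1$-connective, so
$\pi_0\cE_0(S_p)=\pi_0\cE^{(2p)}$.  We have $\pi_0\cL_n=0$ for $p<n\le2p$,
so this set injects into $\pi_0\cE^{(p)}$.  It remains to show that $(a,c)$
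is injective on $\pi_0\cE^{(p)}$.

The layers with $2<n<p$ vanish.  Hence
\[
\cE^{(p-1)}\simeq\cE^{(2)}=\Omega^\infty S_p^{h\Sigma_2}\simeq
\Omega^\infty S_p,
\]
and $a$ distinguishes the components of this space.  So two elements of
$\pi_0\cE^{(p)}$ with the same $a$ differ by the action of some
$t\in\pi_0\cL_p\cong\Z_p$.  Their Frobenius degrees differ by $\gamma(t)$.
Since $p\ge3$, the spectrum $E_p$ has finite homotopy groups.  By
Lemma~\ref{lem-gamma} the kernel of $\gamma$ on $\pi_0$ is a finite
subgroup of $\Z_p$, and so it is zero.  If the Frobenius degrees agree,
then $t=0$.  This proves (1).

Let $p=2$.  The set $\pi_0\cE^{(2)}=\pi_0S_2^{h\Sigma_2}$ is the
$2$-completed Burnside ring of $\Sigma_2$, on which $(a,c)$ is injective.
By Corollary~\ref{cor-low}, we have $\pi_0\cE_0(S_2)=\pi_0\cE^{(8)}$, and
the fibers of the map to $\pi_0\cE^{(2)}$ have at most
$|\pi_0\cL_4|\cdot|\pi_0\cL_8|\le16$ elements.  The case of odd $a$ is
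Lemma~\ref{lem-aut}.  Finally, consider the action of
$\pi_0\cL_8\cong\Z/2$ on $\pi_0\cE^{(8)}$.  The stabilizer of $0$ is the
image of the second map in the exact sequence
\[
\pi_1(\cE^{(8)},0)\to\pi_1(\cE^{(7)},0)\to\pi_0\cL_8.
\]
The first map is surjective by Lemma~\ref{lem-loops}, so the stabilizer is
trivial.  The orbit of $0$ therefore has two elements, and both have
$(a,c)=(0,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-integral}]
By Lemma~\ref{lem-rational}, the bottom map in the square of
Section~\ref{sub-arith} is the inclusion of discrete sets
$\Q\to\widehat\Z\otimes\Q$.  So $\cE_0(S)$ is the union of those components
of $\prod_p\cE_0(S_p)$ whose invariants $a$ at the various primes come from
one rational number.  That number is then an integer.  Now apply
Theorem~\ref{thm-p}.  The same argument with the odd primes proves the
statement about $S[1/2]$.
\end{proof}

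\begin{proof}[Proof of Theorem~\ref{thm-higher}]
By Corollary~\ref{cor-low}, each homotopy group of $\cE_0(S_p)$ agrees with
that of $\cE^{(n)}$ for large $n$.  The vanishing for $0<i<2p-5$ follows
from the same corollary by induction up the tower.  At the basepoint,
Lemma~\ref{lem-loops} identifies $\pi_i$ with $\bigoplus_n\pi_i\cL_n$.  By
Proposition~\ref{prop-layers}, arity $p^k$ contributes
$\pi_{i+k-1}(L(k)\vee L(k-1))$ for $k\ge1$, and arity $2p^k$ contributes
$\pi_{i+k}(L(k)\vee L(k-1))$ for $k\ge0$.  Collecting terms gives the
formula.  For $i=2p-5$ the only nonzero term is
$\pi_{2p-3}L(1)\cong\Z/p$.  For $i=1$ the lemma gives only a bijection, but
both sides then have order $1$ or $3$, so they are isomorphic.
\end{proof}

\subsection{Consequences}\label{sub-cons}

The spectral Lie operad $\mathbb L$ is the termwise dual of $B\Com$;
see~\cite{Ching05}.  Taking the dual of the bar construction is a
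contravariant self-equivalence of the reduced $R$-linear operads with
dualizable terms~\cite{Ching12,Heuts}.  This gives our first consequence.

\begin{corollary}
The monoid of endomorphisms of $R\sm\mathbb L$ is equivalent to the
opposite of $\cE_0(R)$.  So Theorems~\ref{thm-p}, \ref{thm-integral}
and~\ref{thm-higher} hold for the spectral Lie operad as well.
\end{corollary}

The second concerns the lifting question of~\cite{CNY}.  Call a ring $B$
with an endomorphism $\varphi$ a \emph{quadratic $\delta$-ring} if $B$ is a
commutative $\Z_p$-algebra, free of rank two, and $\varphi$ lifts the
Frobenius of $B/p$.  If $A$ is a commutative $S_p$-algebra whose underlying
module is $S_p\vee S_p$, then $(\pi_0A,\pi_0\varphi_A)$ is a quadratic
$\delta$-ring~\cite[Proposition 2.41]{CNY}.

\begin{corollary}
Every quadratic $\delta$-ring arises in this way.  If $p$ is odd, the
algebra $A$ is unique up to equivalence.
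\end{corollary}

\begin{proof}
If $B/p$ is reduced, then $B$ is \'etale over $\Z_p$.  It has only one lift
of Frobenius, and it has a unique realization by~\cite[Theorem
7.5.0.6]{HA}.

Otherwise $B/p\cong\F_p[\epsilon]/(\epsilon^2)$, and the Frobenius kills
$\epsilon$.  The $p$-completed colimit of $B$ along $\varphi$ is then
$\Z_p$.  This gives an augmentation $B\to\Z_p$ that commutes with
$\varphi$.  A generator $x$ of its kernel satisfies $x^2=ax$ and
$\varphi(x)=cx$ for some $(a,c)\in M_p$.  Proposition~\ref{prop-exist}
gives an algebra $I$ with these invariants, and $S_p\vee I$ realizes $B$.

Let $A$ be any realization.  The $p$-completed colimit of $A$ along
$\varphi_A$ is a connective commutative algebra whose mod $p$ homology is
$\F_p$, generated by the unit.  So it is $S_p$, and $A$ has an augmentation
lifting that of $B$.  Thus $A\simeq S_p\vee I'$, where $I'$, with the
generator $x$, has invariants $(a,c)$.  For odd $p$, Theorem~\ref{thm-p}
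gives $I'\simeq I$.
\end{proof}

\end{document}
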